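\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K_{r,R}}
\newcommand{\Sd}{\mathbb S^{d-1}}
\newcommand{\dH}{\mathsf d_{\mathsf H}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\diff}{\,\mathrm d}

\title{A short proof of the minimax bounds for convex supports\\ under Gaussian noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suppose that $n$ points are drawn uniformly from an unknown convex body in $\R^d$, $d\geq2$, and that each is observed with an additive Gaussian error. Brunel, Klusowski and Yang proved that an explicit estimator recovers the body at the rate $\ln\ln n/\sqrt{\ln n}$ in Hausdorff distance, and that no estimator beats the rate $(\ln n)^{-2/\tau}$, for any $\tau\in(0,1)$.

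We give short, self-contained proofs of both statements. The upper bound follows from a homothety and elementary Gaussian estimates. The lower bound follows from the fact that rotating a regular $k$-gon does not change its moments of order less than $k$. This argument needs no Fourier transform and gives the stronger bound $(\ln\ln n/\ln n)^2$. As a complement, we show that this is the exact minimax rate.
\end{abstract}

\section{Preliminaries}

\subsection{Introduction}

Gaussian measurement errors make the support of a distribution hard to recover, since the observations can fall anywhere in space. On the real line, Goldenshluger and Tsybakov \cite{GT} estimate an endpoint by subtracting a deterministic quantity from the largest observation. Brunel, Klusowski and Yang \cite{BKY} apply this idea along random directions to estimate a convex body. Their main result has two parts: an upper bound of order $\ln\ln n/\sqrt{\ln n}$ for their estimator, in deviation and in expectation \cite[Theorem 3 and Corollary 2]{BKY}, and a minimax lower bound of order $(\ln n)^{-2/\tau}$ for every $\tau\in(0,1)$ \cite[Theorem 4]{BKY}. (We use the statements and numbering of the arXiv version.) We prove both parts, under the same or weaker hypotheses.

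The larger simplification concerns the lower bound. Following Genovese, Perone-Pacifico, Verdinelli and Wasserman \cite{GPVW}, the proof in \cite{BKY} adds an oscillating perturbation to a smooth boundary. It requires a bump function with nearly exponential Fourier decay, a Hessian computation to preserve convexity, a Fourier estimate obtained from three nested expansions, and a comparison of the Nikodym and Hausdorff distances. We need none of these. We take the convex hull of a ball and a regular $k$-gon, and rotate it by $\pi/k$. The two bodies are convex by definition, their distance is at least of order $k^{-2}$, and their low moments agree by symmetry. The effect of rotational symmetry on moments is well known in shape analysis; see \cite{FS}, and \cite{KK} for surface tensors. The passage from equal moments to close Gaussian mixtures is standard \cite{IS,CL,WY}, and we include its proof. Our contribution here is to combine the two.

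The upper bound is a statement about the estimator of \cite{BKY}, and we keep their plan of treating one direction at a time. Their proof uses two-sided estimates of a convolution integral, volume bounds for caps, two lemmas from \cite{Brunel} and a concentration inequality for the sample mean. We replace the integral by the probability of a single event, the volume bounds by a homothety, and the concentration inequality by a second moment. The versions that we need of the two lemmas from \cite{Brunel} take a few lines each. A similar restriction to a single cap is used by Fefferman et al.\ \cite[Lemma 4.2]{FGLMN} for a different estimator of the support function.

The gap between the two bounds is left open in \cite{BKY}, and we know of no later work that closes it. We show that our lower bound is attained by fitting moments. Moments were used to estimate a support under noise by Meister \cite{Meister}, and to reconstruct planar convex bodies by Kousholt and Schulte \cite{KS}. Our stability lemma is closest to the work of Slot and Laurent \cite{SL}, who locate the endpoint of a measure to within $O((\ln k)^2/k^2)$ by integrating peaked polynomials of degree $O(k)$. In our setting the homothety removes the logarithm.

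\subsection{Notation}

Throughout, $d\geq 2$. We write $\|\cdot\|$ for the Euclidean norm, $B(a,r)$ for the closed ball with center $a$ and radius $r$, and $\Sd$ for the unit sphere. A subset of $\Sd$ is a $\delta$-net if every unit vector is within distance $\delta$ of one of its points. A convex body $G$ is a compact convex set with interior points, and $h_G(u)=\max_{x\in G}\langle u,x\rangle$ is its support function. The Hausdorff distance is $\dH$, with $\dH(\emptyset,G)=\infty$. For convex bodies, $\dH(G,G')=\max_{u\in\Sd}|h_G(u)-h_{G'}(u)|$. The total variation distance $\TV$ is half the $L^1$ distance between densities.

The letters $c$ and $C$, with or without indices, denote positive constants that depend only on the fixed parameters: $\alpha,L,r,\sigma$ in Section \ref{sec:1d}, and $d,r,R,\sigma$ elsewhere. Those without indices may change from line to line. ``For large $n$'' means for all $n$ above such a constant.

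\subsection{Model and outline}

We observe
\[
Y_j=X_j+\varepsilon_j,\qquad j=1,\dots,n,
\]
where the $X_j$ are uniform in a convex body $G$, the $\varepsilon_j$ have law $\mathcal N(0,\sigma^2I)$ with known $\sigma>0$, and all these vectors are independent. Probabilities and expectations in this model are written $\PP_G$ and $\E_G$. Given $0<r\leq R$, let $\K$ be the class of convex bodies with the following property.

\begin{assumption}\label{ass}
There is a point $a$ such that $B(a,r)\subseteq G\subseteq B(0,R)$.
\end{assumption}

We set $b_n=\sqrt{2\sigma^2\ln n}$, abbreviated to $b$ in proofs, so that $e^{-b^2/(2\sigma^2)}=1/n$.

Section \ref{sec:1d} treats a single direction. Section \ref{sec:dd} contains the two parts of the main result: the upper bound (Theorem \ref{thm:upper} and Corollary \ref{cor:risk}) and the lower bound (Theorem \ref{thm:lower}), which can be read on its own. Section \ref{sec:disc} identifies the minimax rate, and is not needed for the main result. The corollary and three lemmas are proved in Section \ref{sec:app}.

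\section{Estimation of an endpoint from contaminated samples}\label{sec:1d}

In this section only, the observations are real. An observation is large as soon as the signal is within $1/b_n$ of its endpoint and the noise falls in a suitable interval of length $1/b_n$. This one event is enough to locate the sample maximum.

\begin{theorem}\label{thm:1d}
Let $\alpha\geq0$ and $L,r>0$. Let $X$ be a random variable such that $X\leq\theta$ almost surely and $\PP[X\geq\theta-s]\geq s^\alpha/L$ for $0<s\leq r$. Let $Y_1,\dots,Y_n$ be independent copies of $X+\varepsilon$, where $\varepsilon\sim\mathcal N(0,\sigma^2)$ is independent of $X$, and put $\hat\theta_n=\max_jY_j-b_n$. If $b_n\geq\max(1,1/r)$, then
\[
\PP\big[|\hat\theta_n-\theta|>t\big]\leq Cb_n^{\alpha+1}e^{-b_nt/(2\sigma^2)},\qquad 0\leq t\leq b_n.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:1d}]
We may take $\theta=0$. Since $X\leq0$, a union bound gives
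\begin{equation}\label{eq:over}
\PP[\hat\theta_n>t]\leq ne^{-(b+t)^2/(2\sigma^2)}\leq e^{-bt/\sigma^2}.
\end{equation}
Every $z$ in the interval $I=[b-t+1/b,\,b-t+2/b]$ satisfies $z^2\leq(b-t)^2+8\leq b^2-bt+8$. Hence
\[
p:=\PP[Y_1\geq b-t]\geq\PP[X\geq-1/b]\,\PP[\varepsilon\in I]\geq\frac{c}{n\,b^{\alpha+1}}\,e^{bt/(2\sigma^2)}.
\]
It remains to note that $\PP[\hat\theta_n<-t]=(1-p)^n\leq1/(np)$.
\end{proof}

\begin{remark}
For $t>b_n$, \eqref{eq:over} still holds, and $\PP[\hat\theta_n-\theta<-t]\leq(1-L^{-1}r^\alpha\PP[\varepsilon\geq r])^n\leq e^{-cn}$. So the bound extends to all $t\geq0$ once $e^{-cn}$ is added. Replacing $t$ by $(t+(\alpha+1)\sigma^2\ln\ln n)/b_n$ then gives the endpoint inequality of \cite[Theorem 1]{BKY}.
\end{remark}

\section{Application to convex support estimation}\label{sec:dd}

We use only one property of the uniform distribution on a convex body.

\begin{lemma}\label{lem:cap}
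Let $X$ be uniform in a convex body $G\subseteq B(0,R)$, let $u\in\Sd$, and put $V(s)=\PP[\langle u,X\rangle\geq h_G(u)-s]$. Then $V(\lambda s)\geq\lambda^dV(s)$ for $s\geq0$ and $0\leq\lambda\leq1$. In particular, $V(s)\geq(s/(2R))^d$ for $0\leq s\leq2R$.
\end{lemma}

Thus Theorem \ref{thm:1d} applies to the projections $\langle u,Y_j\rangle$, with $\theta=h_G(u)$, $\alpha=d$ and $L=(2R)^d$.

We now recall the estimators of \cite{BKY}. Draw $U_1,\dots,U_M$ uniformly from $\Sd$, independently of each other and of the data, and set
\[
\hat h(u)=\max_{1\leq j\leq n}\langle u,Y_j\rangle-b_n,\qquad
\hat G_M=\big\{z\in\R^d:\langle U_i,z\rangle\leq\hat h(U_i)\text{ for all }i\leq M\big\}.
\]
Let $\hat\mu_n$ be the mean of the $Y_j$. The truncated estimator is $\tilde G_M=\hat G_M\cap B(\hat\mu_n,\ln n)$, replaced by $\{\hat\mu_n\}$ when this set is empty. (In \cite{BKY} the replacement is prescribed when $\hat G_M=\emptyset$. It has to cover every empty intersection for the loss to be finite.)

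The next statement is \cite[Theorem 3]{BKY}, with a term $Me^{-cn}$ removed from the error probability.

\begin{theorem}\label{thm:upper}
There are constants $c_0,c_1,c_2$ with the following property. Let $n>3$, let $M\geq1$ satisfy $(\ln M)/b_n\leq1/2$, and let $0<x\leq rb_n/(4\sigma^2)-\ln M$. Then, for every $G\in\K$,
\[
\PP_G\left[\dH(\hat G_M,G)>c_0\,\frac{x+\ln M}{b_n}\right]\leq c_1e^{-x}+(6b_n)^d\,e^{-c_2M(\ln M)^{d-1}b_n^{-(d-1)}}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The following deterministic fact, a variant of a lemma in \cite{Brunel}, is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:geom}
Let $G\in\K$, $0\leq t\leq r$ and $0<\delta\leq1/2$. If the $U_i$ form a $\delta$-net and $|\hat h(U_i)-h_G(U_i)|\leq t$ for all $i$, then $\dH(\hat G_M,G)\leq2Rt/r+4R\delta$.
\end{lemma}

Take a maximal set of unit vectors with mutual distances greater than $\delta/2$. The spherical caps of radius $\delta/4$ around them are disjoint, and each has the same uniform measure $\omega\geq c_2\delta^{d-1}$, so there are at most $1/\omega$ of them. If every cap contains some $U_i$, then the $U_i$ form a $\delta$-net. This fails with probability at most $\omega^{-1}e^{-M\omega}$. By Lemma \ref{lem:geom} and Theorem \ref{thm:1d}, applied conditionally on each $U_i$, we obtain for large $n$, $0\leq t\leq r$ and $0<\delta\leq1/2$,
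\begin{equation}\label{eq:basic}
\PP_G\left[\dH(\hat G_M,G)>\frac{2Rt}{r}+4R\delta\right]\leq CMb^{d+1}e^{-bt/(2\sigma^2)}+C\delta^{1-d}e^{-c_2M\delta^{d-1}}.
\end{equation}

We may assume that $n$ is large: otherwise $x$ is bounded, and $c_1e^{-x}\geq1$ for a suitable $c_1$. We may also assume that $M\geq\sqrt b$: otherwise $M((\ln M)/b)^{d-1}\leq1$, and the last term in the theorem exceeds $1$. Now choose
\[
\delta=\frac{\ln M}{b},\qquad t=\frac{2\sigma^2}{b}\big(x+\ln M+(d+1)\ln b\big).
\]
The condition on $x$ gives $t\leq r/2+C(\ln b)/b\leq r$. Since $\ln b\leq2\ln M$, we have $t\leq C(x+\ln M)/b$ and $\delta\geq1/b$. The first term in \eqref{eq:basic} equals $Ce^{-x}$, and in the second $C\delta^{1-d}\leq Cb^{d-1}\leq(6b)^d$.
\end{proof}

The risk bound follows from \eqref{eq:basic}. The case $A=2d(d+1)8^{(d-1)/2}$ is \cite[Corollary 2]{BKY}.

\begin{corollary}\label{cor:risk}
Fix any $A>0$ and take $M=\lfloor Ab_n^{d-1}(\ln b_n)^{-(d-2)}\rfloor$. Then, as $n\to\infty$,
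\[
\sup_{G\in\K}\E_G\big[\dH(\tilde G_M,G)\big]=O\left(\frac{\ln\ln n}{\sqrt{\ln n}}\right).
\]
\end{corollary}

We turn to the lower bound. In \cite[Theorem 4]{BKY} it is proved for $R/r\geq2\sqrt d$, with the smaller rate $(\ln n)^{-2/\tau}$, $\tau\in(0,1)$. We only need $r<R$, which is necessary because $\mathcal K_{R,R}$ has a single element.

\begin{theorem}\label{thm:lower}
Let $0<r<R$. There is a constant $c$ such that, for all $n\geq3$ and every estimator $\hat G$,
\[
\sup_{G\in\K}\PP_G\left[\dH(\hat G,G)>c\Big(\frac{\ln\ln n}{\ln n}\Big)^2\right]\geq\frac13
\qquad\text{and}\qquad
\sup_{G\in\K}\E_G\big[\dH(\hat G,G)\big]\geq\frac c3\Big(\frac{\ln\ln n}{\ln n}\Big)^2.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $\kappa=R^2/\sigma^2$, and let $k\geq\max(2,\kappa)$ be an integer. Write $\rho_\vartheta$ for the rotation by the angle $\vartheta$ in the first two coordinates, and $e_1$ for the first basis vector. Define
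\[
G=\operatorname{conv}\Big(B(0,r)\cup\{R\,\rho_{2\pi j/k}\,e_1:\ 1\leq j\leq k\}\Big),\qquad G'=\rho_{\pi/k}\,G.
\]
Both bodies belong to $\K$. We have $h_G(e_1)=R$ and $h_{G'}(e_1)=\max(r,R\cos(\pi/k))$. Since $1-\cos(\pi/k)\geq2/k^2$,
\begin{equation}\label{eq:sep}
\dH(G,G')\geq(R-r)/k^2.
\end{equation}

Let $X$ be uniform in $G$ and let $P$ be a polynomial on $\R^d$ of degree less than $k$. Then $\vartheta\mapsto\E[P(\rho_\vartheta X)]$ is a trigonometric polynomial of degree less than $k$. It has period $2\pi/k$ because $\rho_{2\pi/k}G=G$, so it is constant. Therefore $\int P\diff\nu=0$, where $\nu$ is the uniform distribution on $G$ minus the uniform distribution on $G'$.

Let $\phi$ be the density of $\mathcal N(0,\sigma^2I)$. The two densities of $Y_1$ differ by $\nu*\phi$. Completing the square shows that $\int\phi(y-x)\phi(y-x')/\phi(y)\diff y=e^{\langle x,x'\rangle/\sigma^2}$, so by the Cauchy--Schwarz inequality,
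\[
\Big(\int|\nu*\phi|\Big)^2\leq\int\frac{(\nu*\phi)^2}{\phi}=\iint e^{\langle x,x'\rangle/\sigma^2}\diff\nu(x)\diff\nu(x').
\]
Expand the exponential. The terms of degree less than $k$ integrate to zero, so the right-hand side is at most $4\sum_{j\geq k}\kappa^j/j!\leq4(\kappa/k)^k\sum_{j\geq k}k^j/j!\leq4(e\kappa/k)^k$. Total variation is subadditive over independent observations, whence
\[
\TV(\PP_G,\PP_{G'})\leq n\,(e\kappa/k)^{k/2}.
\]

Take $k=\lceil K\ln n/\ln\ln n\rceil$ with $K=\max(16,e^2\kappa^2)$. Then $e\kappa\leq\sqrt k$ and $k\geq\sqrt{\ln n}$, so $k\ln k\geq8\ln n$ and $\TV(\PP_G,\PP_{G'})\leq nk^{-k/4}\leq1/n\leq1/3$. Put $s=(R-r)/(3k^2)$. By \eqref{eq:sep}, no set is within $s$ of both $G$ and $G'$. Hence
\[
\PP_G[\dH(\hat G,G)>s]+\PP_{G'}[\dH(\hat G,G')>s]\geq1-\TV(\PP_G,\PP_{G'})\geq2/3.
\]
As $s\geq c(\ln\ln n/\ln n)^2$, this proves the first claim. Markov's inequality gives the second.
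\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Closing the gap between the two bounds}

Nothing is lost by using such a simple pair of bodies: the rate in Theorem \ref{thm:lower} can be attained.

\begin{theorem}\label{thm:sharp}
For large $n$, there is an estimator $\check G$ such that
\[
\sup_{G\in\K}\E_G\big[\dH(\check G,G)\big]\leq C\Big(\frac{\ln\ln n}{\ln n}\Big)^2.
\]
Thus, for $r<R$, the minimax risk on $\K$ is of exact order $(\ln\ln n/\ln n)^2$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $k\geq1$ be an integer and $N=(d+2)k$. Write $m(G)=(\E[X^\gamma])_{|\gamma|\leq N}$ for the vector of moments of total degree at most $N$ of a uniform point $X$ in $G$. The next lemma is proved in Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:stab}
There are constants $C_1,C_2$ such that, for all $k\geq1$ and all convex bodies $G,G'\subseteq B(0,R)$ with $\dH(G,G')\geq C_1/k^2$, we have $\|m(G)-m(G')\|\geq C_2^{-k}$.
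\end{lemma}

As in \cite{WY}, we estimate moments with Hermite polynomials. Let $\xi\sim\mathcal N(0,\sigma^2I)$ be independent of the data and put $H_\gamma(y)=\E[(y+\mathrm i\xi)^\gamma]$, which is real by symmetry. The coordinates of $\varepsilon_1+\mathrm i\xi$ are independent and invariant under rotations of the complex plane, so every nonconstant monomial in them has mean zero. Hence $\hat m_\gamma=n^{-1}\sum_jH_\gamma(Y_j)$ is unbiased for $\E[X^\gamma]$. By Jensen's inequality, and since the $L^{2N}$ norm of a Gaussian variable is $O(\sqrt N)$,
\[
\E_G[H_\gamma(Y_1)^2]\leq\E\big[(1+R+\|\varepsilon_1\|+\|\xi\|)^{2N}\big]\leq(CN)^N.
\]
There are at most $2^{dN}$ indices $\gamma$, so $\E_G\|\hat m-m(G)\|^2\leq(CN)^N/n$.

The set $m(\K)$ is bounded. Fix a finite family of bodies in $\K$ whose moment vectors approximate each of its points within $n^{-1/2}$, and let $\check G$ be the first member whose moment vector is closest to $\hat m$. Then $\|m(\check G)-m(G)\|\leq2\|\hat m-m(G)\|+n^{-1/2}$. By Lemma \ref{lem:stab} and Markov's inequality,
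\[
\E_G[\dH(\check G,G)]\leq\frac{C_1}{k^2}+2R\,C_2^{2k}\,\E_G\|m(\check G)-m(G)\|^2\leq\frac{C_1}{k^2}+\frac{(CN)^N}{n}.
\]
Take the largest $k$ for which $N\leq\ln n/(2\ln\ln n)$. For large $n$, $(CN)^N\leq(\ln n)^N\leq\sqrt n$, and the result follows.
\end{proof}

The estimator $\check G$ uses the knowledge of the class and requires an exhaustive search. It settles the rate, but it does not share the computational advantages of $\hat G_M$.

\subsection{Other noise distributions}

Lemmas \ref{lem:cap}--\ref{lem:stab} and the equality of moments in the proof of Theorem \ref{thm:lower} do not involve the noise. The remaining estimates use its Gaussian form. We do not revisit the extensions in \cite{BKY} to bounded noise or, in the journal version, to nearly Gaussian noise.

\section{Appendix}\label{sec:app}

\subsection{Proof of Corollary \ref{cor:risk}}

Here constants may also depend on $A$. Apply \eqref{eq:basic} with $t=\delta=K(\ln b)/b$. For large $n$ we have $M\leq Ab^{d-1}$ and $M\delta^{d-1}\geq\frac12AK^{d-1}\ln b$. So, for a sufficiently large constant $K$, the event
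\[
\mathcal E=\{\dH(\hat G_M,G)>\eta\},\qquad\eta=(2R/r+4R)K(\ln b)/b,
\]
has probability at most $Cb^{-4}$. Let $n$ be so large that $R+\eta\leq\frac12\ln n$.

Since $\tilde G_M$ is a nonempty subset of $B(\hat\mu_n,\ln n)$, we always have $\dH(\tilde G_M,G)\leq\|\hat\mu_n\|+\frac32\ln n$. If $\|\hat\mu_n\|>\frac12\ln n$, this is at most $8\|\hat\mu_n\|^2/\ln n$. If $\|\hat\mu_n\|\leq\frac12\ln n$, it is at most $2\ln n$; moreover, outside $\mathcal E$ we then have $\emptyset\neq\hat G_M\subseteq B(0,R+\eta)\subseteq B(\hat\mu_n,\ln n)$, so that $\tilde G_M=\hat G_M$. As $\E_G\|\hat\mu_n\|^2\leq R^2+d\sigma^2$, we conclude that
\[
\E_G[\dH(\tilde G_M,G)]\leq\eta+2(\ln n)\,\PP_G[\mathcal E]+\frac{8(R^2+d\sigma^2)}{\ln n}\leq\eta+\frac{C}{\ln n}\leq C\,\frac{\ln\ln n}{\sqrt{\ln n}}.
\]
This proves the corollary.\qed

\subsection{Proofs of the intermediate lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:cap}]
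Pick $x^*\in G$ with $\langle u,x^*\rangle=h_G(u)$. The map $x\mapsto x^*+\lambda(x-x^*)$ sends $G$ into itself, multiplies $h_G(u)-\langle u,x\rangle$ by $\lambda$, and multiplies volumes by $\lambda^d$. This gives the first claim. The second follows because $V(2R)=1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geom}]
Let $y\in G$ and $y'=y+(t/r)(a-y)$, with $a$ as in Assumption \ref{ass}. By convexity $B(y',t)\subseteq G$, so $\langle U_i,y'\rangle\leq h_G(U_i)-t\leq\hat h(U_i)$ for all $i$. Thus $y'\in\hat G_M$, and $\|y-y'\|\leq2Rt/r$.

Conversely, let $z\in\hat G_M$ be at distance $s>0$ from $G$, and let $v$ be the unit vector pointing from the nearest point of $G$ to $z$. For all $y\in G$ we have $\langle v,z-y\rangle\geq s$ and $\|z-y\|\leq s+2R$. Choose $U_i$ within $\delta$ of $v$, and $y\in G$ with $\langle U_i,y\rangle=h_G(U_i)$. Then
\[
t\geq\langle U_i,z-y\rangle\geq s-\delta(s+2R)\geq s/2-2R\delta,
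\]
so $s\leq2t+4R\delta\leq2Rt/r+4R\delta$.
\end{proof}

The last lemma is used only for Theorem \ref{thm:sharp}.

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $X$ and $X'$ be uniform in $G$ and $G'$, and put $\eta=\dH(G,G')/(2R)$. After exchanging the bodies if necessary, there is $u\in\Sd$ with $h_G(u)-h_{G'}(u)=2R\eta$. Set $w(x)=(h_G(u)-\langle u,x\rangle)/(2R)$. Then $W=w(X)$ lies in $[0,1]$ and $w(X')$ lies in $[\eta,1]$. With $p=\PP[W\leq k^{-2}]$, Lemma \ref{lem:cap} gives
\begin{equation}\label{eq:doubling}
p\geq k^{-2d}\qquad\text{and}\qquad\PP[k^2W\leq\Lambda]\leq\Lambda^dp\quad\text{for all }\Lambda\geq1.
\end{equation}

Let $T_k$ be the Chebyshev polynomial, defined by $T_k(\cos\vartheta)=\cos k\vartheta$. We use the Fej\'er kernel, written as a polynomial of degree $k-1$:
\[
J(z)=\frac{1-T_k(1-2z)}{2k^2z},\qquad J(\sin^2\vartheta)=\Big(\frac{\sin k\vartheta}{k\sin\vartheta}\Big)^2.
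\]
On $[0,1]$ we have $0\leq J\leq1$ and $k^2zJ(z)\leq1$. Since $2y/\pi\leq\sin y\leq y$ on $[0,\pi/2]$, we also have $J\geq4/\pi^2\geq1/3$ on $[0,k^{-2}]$. Hence $\E[J(W)^{d+2}]\geq3^{-d-2}p$, while by \eqref{eq:doubling},
\[
k^2\,\E[WJ(W)^{d+2}]\leq\E[J(W)^{d+1}]\leq\int_0^1\PP\big[k^2W\leq s^{-1/(d+1)}\big]\diff s\leq(d+1)p.
\]
The polynomial $Q(x)=(\eta-w(x))\,J(w(x))^{d+2}$ has degree at most $N$, and $Q(X')\leq0$. Take $C_1=2R(d+2)3^{d+2}$, so that $3^{-d-2}\eta\geq(d+2)/k^2$. Then
\[
\E[Q(X)]-\E[Q(X')]\geq p/k^2\geq k^{-2d-2}.
\]

The left-hand side is at most $\|Q\|_1\|m(G)-m(G')\|$, where $\|\cdot\|_1$ is the sum of the absolute values of the coefficients. This norm is submultiplicative. The recursion $T_{k+1}(z)=2zT_k(z)-T_{k-1}(z)$ gives $\|T_k\|_1\leq3^k$, and hence $\|J\|_1\leq9^k$. Also $\|w\|_1\leq1+\sqrt d/R$ and $\eta\leq1$. Therefore $\|Q\|_1\leq C^k$, and $\|m(G)-m(G')\|\geq k^{-2d-2}C^{-k}\geq C_2^{-k}$.
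\end{proof}

\end{document}
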